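# A short proof that Longest Queue Drop is e/(e−1)-competitive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antoniadis, Englert, Matsakis and Veselý showed that Longest Queue Drop (LQD) is 1.6918-competitive for shared-memory switches. We give a short, elementary proof of the stronger bound $e/(e-1)<1.582$. It holds for every buffer size, number of ports and tie-breaking rule, with no additive term. The proof is a weighted sum of one counting inequality per time step, with greedily chosen weights. A separate short example shows that the competitive ratio of LQD exceeds $1.541$.

## 1. Introduction

A shared-memory switch has any number of queues, one per output port, which share a buffer of $M$ packets. In each step $t=1,2,\dots$, some packets arrive, each addressed to one queue. An algorithm drops packets, new or stored, so that at most $M$ remain. Then every nonempty queue sends one packet. The input is finite, and the goal is to send as many packets as possible.

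Longest Queue Drop [7] accepts each arriving packet. If the buffer then holds more than $M$ packets, it drops one from a longest queue, breaking ties arbitrarily. We write LQD and OPT both for this algorithm and an optimal offline algorithm, and for the numbers of packets they send.

### Previous results

Hahne, Kesselman and Mansour [5] (see also [1]) proved that the competitive ratio of LQD lies between $\sqrt2$ and $2$. Antoniadis, Englert, Matsakis and Veselý [2] gave the first constant upper bound below $2$, namely $1.707$, improved to $1.6918$ in the journal version.

Davydow and Nikolenko [4] found and repaired a gap in the aggregation step of that proof. They also sharpened its final optimization to obtain $1.683652$, the best previous upper bound. Their argument imports the charging scheme and lemmas of [2]. To my knowledge, that scheme has been the only route to a constant below $2$.

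The lower bound was raised to $1.44546$ by Bochkov, Davydow, Gaevoy and Nikolenko [3], and then to $1.46929$ in [4], both times with computer assistance.

### What is new

**Theorem 1.** *For every buffer size, every input and every way of breaking ties,*
$$\mathrm{OPT}\le \frac{e}{e-1}\,\mathrm{LQD}.$$
*In particular, LQD is $1.6918$-competitive.*

The main contribution is the proof, which is all in Section 2 and uses no outside result. It needs none of the phases, potential function, packet-mapping procedure or per-queue averages of [2]. It also needs no Stirling estimates or numerical optimization. The constant $R=e/(e-1)$ comes from a single integral:
$$\int_0^1\frac{du}{R-u}=1. \tag{1}$$

Section 3, which is not needed for Theorem 1, shows that this constant is within 3% of the truth.

**Theorem 2.** *Under every tie-breaking rule, the competitive ratio of LQD is at least $(1+\ln2)/\ln 3>1.541$.*

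### Borrowed ideas

Three ideas come from [2]: splitting queues into busy periods, looking at the last overflow of a queue, and offsetting transmissions made only by OPT against those made only by LQD. Adding valid inequalities with nonnegative weights is the standard method of dual fitting, and the constant $e/(e-1)$ is familiar from online matching [6]. The offline strategy in Section 3 follows [1, 3, 4, 5]. What is new there is the harmonic schedule of arrivals.

## 2. Proof of Theorem 1

Fix an input and a run of LQD.

### 2.1 Preliminaries

We use the following property of LQD.

> **(B)** If LQD drops a packet from queue $q$ in some step, then just before the transmissions of that step its buffer is full, and no queue is longer than $q$ by more than one packet.

Indeed, let $h$ be the length of $q$ right after its last drop in that step. At that moment no queue is longer than $h+1$. During the remaining arrivals the buffer stays full and $q$ does not shrink. An arrival that lifts a queue to $h+2$ makes it the unique longest queue, so it is undone by a drop. Property (B) clearly also holds if LQD makes its drops after all arrivals of the step, so the proof covers that convention too.

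**One busy period per queue.** Cut the time axis of each queue after every step in which LQD sends nothing from it. Give the packets arriving in each piece a queue of their own.

LQD's queue is empty at every cut, so its run remains a legal run with the same throughput. The optimum does not decrease: if we accept only the packets that OPT sent, each new queue sends whenever it can, and so never holds more of its packets than OPT did.

We may therefore assume that each queue $q$ has a *start* $s_q$ and a *finish* $f_q\ge s_q$ such that:

- its first packet arrives in step $s_q$, and none arrives after step $f_q$;
- LQD sends from $q$ exactly in the steps $t$ with $s_q\le t<f_q$.

All of LQD's drops from $q$ then occur in $[s_q,f_q]$.

Let $T$ be later than every finish and every transmission. From now on $t$ ranges over $1,\dots,T$. Put
$$\delta(q,t)=\mathbf 1[\text{OPT sends from $q$ in step $t$}]-\mathbf 1[\text{LQD sends from $q$ in step $t$}],$$
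so that $\mathrm{OPT}-\mathrm{LQD}=\sum_{q,t}\delta(q,t)$.

### 2.2 The counting inequality

For $d=1,\dots,T$, let $a_d$ be the last step in which LQD drops a packet from a queue with $f_q\le d$, or $0$ if there is no such step. Then $a_d\le d$, and $a_d$ is nondecreasing in $d$. We think of $[a_d,d]$ as a *window*.

Call a queue $q$ *long* if $s_q\le a_{f_q}$. In particular, every queue from which LQD drops a packet is long. For $0\le d\le T$, let
$$m(t,d)=\#\{\text{long } q:\ s_q\le t,\ f_q>d\}.$$
For $d\ge1$, let
$$C_d=\{(q,t):\ t=a_d\}\ \cup\ \{(q,t):\ t>a_d,\ f_q\le d\}.$$

**Lemma 1.** *For $d=1,\dots,T$,*
$$\sum_{(q,t)\in C_d}\delta(q,t)\ \le \sum_{t:\ a_d\le t<d} m(t,d).$$

*Proof.* Write $a=a_d$, and call $q$ *finished* if $f_q\le d$. If $a=0$, then LQD sends every packet of every finished queue, so the left side is at most $0$.

Suppose $a\ge1$, and let $I$ be the number of packets that arrive at finished queues after step $a$. Just before the transmissions of step $a$, OPT holds at most $M$ packets. So it makes at most $M+I$ transmissions in $C_d$.

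At the same moment LQD holds exactly $M$ packets, and afterwards it drops nothing from finished queues. So it makes exactly $M+I-U$ transmissions in $C_d$, where $U$ is the number of packets left in its unfinished queues at the end of step $a$. The left side is therefore at most $U$.

Some finished queue suffers a drop in step $a$. The packets it keeps are all sent in steps $a,\dots,d-1$, so it keeps at most $d-a$. By (B), no queue of LQD holds more than $d-a$ packets after the transmissions of step $a$. An unfinished queue $q$ that holds any packet has $s_q\le a\le a_{f_q}$, so it is long and is counted by $m(a,d)$. Hence
$$U\le (d-a)\,m(a,d)\le\sum_{a\le t<d}m(t,d).\qquad\blacksquare$$

### 2.3 The weights

We will add these inequalities with weights $\lambda_1,\dots,\lambda_T\ge0$. Just as $m(t,d)$ counts the long queues that start by $t$ and finish after $d$, let
$$p(t,d)=\sum_{k:\ a_k\le t,\ k>d}\lambda_k$$
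be the weight of the windows that start by $t$ and end after $d$. Both $m$ and $p$ are nondecreasing in $t$ and nonincreasing in $d$.

**Lemma 2.** *The weights can be chosen so that, for every $t$, we have $p(t,t-1)\le1$ and*
$$m(t,d)\bigl(R-p(t,d)\bigr)\le m(t,t)\bigl(R-p(t,t)\bigr)\qquad\text{whenever } p(t,d)<1. \tag{2}$$

*Proof.* Write $F(t,d)$ for the left side of (2). Let $r_k$ be the number of long queues with $f_q=k$, and put
$$G(t,k)=\lambda_k\,m(t,k)-r_k\bigl(R-p(t,k-1)\bigr).$$
This is nondecreasing in $t$.

Suppose $a_k\le t$. Then every long queue finishing at $k$ has started by $t$, so $m(t,k-1)=m(t,k)+r_k$. Also $p(t,k-1)=p(t,k)+\lambda_k$. Therefore
$$F(t,k)-F(t,k-1)=G(t,k)\qquad\text{if } a_k\le t. \tag{3}$$

For $k=T,T-1,\dots,1$ in turn, choose $\lambda_k$ as large as possible subject to
$$p(k,k-1)\le1\qquad\text{and}\qquad G(k,k)\le0. \tag{4}$$
These conditions involve only $\lambda_k,\dots,\lambda_T$. The value $\lambda_k=0$ satisfies both, because then $p(k,k-1)=p(k,k)$, which is $0$ for $k=T$ and at most $p(k+1,k)\le 1$ otherwise. So $\lambda_k\in[0,1]$ is well defined, and one of the conditions in (4) holds with equality.

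To prove (2), we follow $F(t,\cdot)$ between $t$ and $d$.

*Case $d\ge t$.* Let $t<k\le d$. If $a_k\le t$, then (3) gives
$$F(t,k)-F(t,k-1)=G(t,k)\le G(k,k)\le0.$$
If $a_k>t$, then $p(t,k)=p(t,k-1)=0$ and $m(t,k)\le m(t,k-1)$, so again $F(t,k)\le F(t,k-1)$. Hence $F(t,d)\le F(t,t)$.

*Case $d<t$.* Let $d<k\le t$. Then $p(k,k-1)\le p(t,d)<1$, so $G(k,k)=0$. Since $a_k\le k\le t$, (3) gives
$$F(t,k)-F(t,k-1)=G(t,k)\ge G(k,k)=0.$$
Hence $F(t,d)\le F(t,t)$. $\blacksquare$

### 2.4 Adding up

Let $c(q,t)=\sum_{d:\,(q,t)\in C_d}\lambda_d$. Multiplying Lemma 1 by $\lambda_d$ and summing over $d$ bounds $\sum_{q,t}\delta(q,t)c(q,t)$, and gives
$$\mathrm{OPT}-\mathrm{LQD}\ \le\ \sum_t\Bigl[\ \sum_q\delta(q,t)\bigl(1-c(q,t)\bigr)+\sum_{d:\ a_d\le t<d}\lambda_d\,m(t,d)\Bigr]. \tag{5}$$

Fix $t$, and put $n=m(t,t)$ and $w=p(t,t)\le1$. LQD sends at least $n$ packets in step $t$. It therefore suffices to show that the bracket in (5) is at most $(R-1)n$.

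Let $S$ be the set of long queues with $s_q\le t$. For $q\in S$, put $x_q=p(t,f_q-1)$. We write $y^+=\max(y,0)$.

**The first sum in the bracket.** There are two kinds of nonzero terms.

- Suppose $\delta(q,t)=-1$. Then $t<f_q$, so $(q,t)\in C_d$ implies $a_d\le t\le d$. Thus $c(q,t)\le p(t,t-1)\le1$, and the term is at most $0$.
- Suppose $\delta(q,t)=1$. Then $f_q\le t$. Also LQD has dropped a packet from $q$, since otherwise its queue would be at least as long as OPT's. So $q\in S$. The pair $(q,t)$ lies in $C_d$ whenever $a_d\le t$ and $d\ge f_q$, so $c(q,t)\ge x_q$.

The first sum is therefore at most $\sum_{q\in S,\ f_q\le t}(1-x_q)^+$.

**The second sum.** Count it queue by queue. Only the $n$ queues of $S$ with $f_q>t$ contribute. Each of them has $x_q\le w\le 1$ and contributes
$$\sum_{d:\ a_d\le t<d<f_q}\lambda_d\ =\ w-x_q\ =\ (1-x_q)^+-(1-w).$$

**Conclusion.** The bracket is thus at most
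$$\sum_{q\in S}(1-x_q)^+-n(1-w)\ =\ \int_0^1\#\{q\in S:\ x_q\le u\}\,du\ -\ n(1-w). \tag{6}$$

Fix $u\in[0,1)$. Among the queues of $S$ with $x_q\le u$, if there are any, take one with the earliest finish and put $d=f_q-1$. All of these queues are counted by $m(t,d)$, and $p(t,d)=x_q\le u<1$. By (2),
$$\#\{q\in S:\ x_q\le u\}\ \le\ \frac{n(R-w)}{R-u}.$$
By (1), the expression (6) is at most
$$n(R-w)-n(1-w)=(R-1)n.$$
Summing over $t$ gives $\mathrm{OPT}-\mathrm{LQD}\le(R-1)\,\mathrm{LQD}$, which is Theorem 1. $\blacksquare$

## 3. Proof of Theorem 2

Take $J$ queues, and put
$$L=(J+1)!,\qquad t_j=L/j,\qquad M=\lceil(3\ln3-2)L\rceil+J,\qquad H=\sum_{j=1}^J\frac1j .$$
Queue $j$ receives $M+1$ packets in each of the steps $1,\dots,t_j$, and none later.

**An offline schedule.** Keep one packet in queue $j$ in each step before $t_j$. In step $t_j$, keep just enough packets to go on sending through step $3L/(j+1)$. This is feasible, because the number of packets stored in step $t$ is at most
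$$J+\sum_{j\ge L/t}\Bigl(\frac{3L}{j+1}-t\Bigr)^+\le J+\int_{L/t}^{3L/t}\Bigl(\frac{3L}{x}-t\Bigr)dx=J+(3\ln 3-2)L\le M.$$
Hence $\mathrm{OPT}\ge\sum_{j=1}^J 3L/(j+1)\ge3L(H-1)$.

**LQD.** Let $g_i$ be the number of packets LQD sends from queue $i$, treating queues $i>J$ as empty. Fix $j\le J$, and consider the buffer just before the transmissions of step $t_j$.

Each queue $i\ge j$ receives no further packets, so it holds at least $g_i-t_j+1$. Each queue $i<j$ has just suffered a drop, so by (B) it holds at least $g_j-t_j$. Summing over $i\le2j$ gives
$$j\,g_j+\sum_{j<i\le2j}g_i\ \le\ K,\qquad\text{where } K=M+2L. \tag{7}$$

Divide (7) by $j$ and sum over $j\le J$. For $i\le J$, the coefficient of $g_i$ is
$$1+\sum_{i/2\le j<i}\frac1j\ \ge\ 1+\ln\frac{2i}{i+1}\ \ge\ 1+\ln2-\frac1i.$$
Since (7) also gives $g_i\le K/i$, we obtain
$$(1+\ln2)\,\mathrm{LQD}\ \le\ KH+\sum_{i\le J} \frac{K}{i^2}\ \le\ K(H+2).$$

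As $J\to\infty$, we have $K/L\to3\ln3$ and $H\to\infty$. Therefore
$$\liminf_{J\to\infty}\frac{\mathrm{OPT}}{\mathrm{LQD}}\ \ge\ \frac{1+\ln2}{\ln3}.$$
Moreover $\mathrm{OPT}/M\to\infty$, so the bound holds even if the definition of the competitive ratio allows an additive $O(M)$ term. $\blacksquare$

The competitive ratio of LQD thus lies between $1.541$ and $1.582$. Its exact value remains open.
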